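\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Exact hydrodynamic ground state of a chiral $p\pm ip$ superfluid on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state of a spinless $p\pm ip$ superfluid on a sphere in incompressible hydrodynamics with sharp domain walls. The energy is minimized over all flows and over walls of any number and shape, with no symmetry ansatz. For density $\rho$ and wall tension $\sigma$, we prove that the ground state is an equatorial wall if the radius satisfies $\rho/4\sigma\le\mathcal R<\mathcal R_*\approx0.324\,\rho/\sigma$. On every larger sphere it is an antipodal pair of vortices whose cores are filled with the opposite chirality. The transition is of first order. We also treat walls that lock the phases of adjacent domains, and show that an unlocked equatorial wall buckles for $\mathcal R<\rho/6\sigma$.
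\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two-dimensional \emph{chiral} superfluids are among the simplest topological phases of paired fermions \cite{Read,Volovik}. They arise in films of $^3$He, in the theory of the Moore--Read state and in models of spin-polarized atoms near a $p$-wave resonance \cite{Gurarie}. Their Cooper pairs carry angular momentum and therefore respond to the curvature of the substrate \cite{Hoyos}. Closed curved substrates have become a laboratory setting with the creation of ultracold atomic bubbles \cite{Carollo}.

On a curved surface the condensate has the form
\beq\label{gap}
\hat\Delta=|\Delta_0|\,(\mathbf m\pm i\mathbf m^\perp)\cdot\mathbf p .
\eeq
Here $\mathbf m$ is a unit tangent vector whose direction encodes the Goldstone phase, and $\mathbf m^\perp$ is its rotation by $\pi/2$. A sphere admits no continuous field $\mathbf m$, so defects must be present. Moroz, Hoyos and Radzihovsky \cite{MHR} proposed two candidates for the ground state, a vortex pair and an equatorial wall between the two chiralities. They suggested that changing the radius might drive a transition between them. They left open whether the transition occurs and whether a state with more defects is lower than both.

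In this paper we answer both questions in the incompressible sharp-wall model that Ref.~\cite{MHR} used to examine the stability of the wall. The result, stated in Sec.~\ref{GS}, identifies all \emph{global} minimizers for every radius $\mathcal R\ge\rho/4\sigma$. The proof in Sec.~\ref{LB} rests on a sharp quantitative form of the hairy ball theorem: on a domain $\Omega$ of the unit sphere with area $S$ and perimeter $\Lambda$, every unit tangent field obeys
\beq\label{hairy}
\int_\Omega|\nabla\mathbf m|^2\ \ge\ \sqrt{S^2+\Lambda^2}\,\arsinh\frac S\Lambda-S .
\eeq
Equality holds for the meridian field on a band centered on the equator. In Sec.~\ref{more} we include the Josephson coupling across a wall and find an instability that breaks axial symmetry.

We close the introduction with related work. The closest study after Ref.~\cite{MHR} is that of Fan, Zhang and Shi \cite{Fan}. They solved a microscopic mean-field model numerically, with one azimuthal harmonic in the order parameter, and found vortex pairs, equatorial walls and displaced walls. Our model is coarser, but the minimization is exact and assumes no symmetry. For a single orientational order parameter, antipodal vortices are familiar from Ref.~\cite{Lubensky}, and Ignat and Jerrard \cite{Ignat} treated the small-core limit rigorously on general surfaces. Those problems have no walls. In flat space, the London theory of chiral walls \cite{Vakaryuk}, their phase-dependent tension \cite{Sigrist} and the appearance of the opposite chirality in vortex cores \cite{Heeb,Sauls} are known. Our proof combines two existing ideas: the growth and merging of vortex balls, due to Sandier \cite{Sandier} and Jerrard \cite{Jerrard}, and the method of parallel curves of Payne and Weinberger \cite{PW}. What we add is a way of combining them that loses no constant, which is needed to locate the transition.

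\section{Ground state: domain wall vs filled vortex pair}\label{GS}

We set $\hbar$ and the fermion mass to one. The superfluid velocity is $v_i=-\partial_i\theta+s\omega_i$, where $\theta$ is the Goldstone phase, $\omega_i$ is the spin connection and $s=\pm1/2$ is the chirality \cite{Hoyos}. We rescale the sphere to unit radius, with polar angle $\zeta$ and azimuth $\phi$, and put $w_i=v_i/s$. For either chirality $|w|=|\nabla\mathbf m|$ and $\operatorname{curl}w=1$. If the boundary of a disc $U$ avoids the walls, then
\beq\label{circ}
\oint_{\partial U}w=\text{Area}(U)-2\pi n ,
\eeq
where the integer $n$ is the \emph{index} of $\mathbf m$ along $\partial U$.

The energy is the integral of $\rho v^2/2$, with constant $\rho$, plus a tension $\sigma$ times the length of the walls $\Gamma$. It equals $(\pi\rho/4)\En$ with
\beq\label{en}
\En=\frac1{2\pi}\int|w|^2+\lambda\,\frac{|\Gamma|}{2\pi},
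\qquad \lambda=\frac{8\sigma\mathcal R}{\rho}.
\eeq
A \emph{configuration} consists of finitely many disjoint smooth simple closed curves $\Gamma$, across which the chirality flips, and a field $\mathbf m$ that is smooth up to $\Gamma$ from each side.\footnote{Transversal crossings do not lower the infimum. With a logarithmic cutoff, $\mathbf m$ can be made equal to one smooth field in a tiny disc around a crossing at arbitrarily small cost. The walls can then be reconnected inside that disc.} As in the wall energy of Ref.~\cite{MHR}, the tension does not depend on the phases on the two sides. We relax this in Sec.~\ref{more}.

\subsection{Vortex pair with filled cores}

Take the vortex pair flow $w_\phi=-\cos\zeta$ of Ref.~\cite{MHR} in a band centered on the equator. Fill the two polar caps with the opposite chirality and with the regular flows $w_\phi=\pm1-\cos\zeta$. A cap of radius $\zeta$ has kinetic energy
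\beq\label{I}
I(\zeta)=\int_0^\zeta\frac{(1-\cos x)^2}{\sin x}\,dx ,
\eeq
and the total energy is $2h(\zeta)$, where
\beq\label{h}
\begin{split}
h(\zeta)&=\lambda\sin\zeta+I(\zeta)+\int_\zeta^{\pi/2}\frac{\cos^2x}{\sin x}\,dx\\
&=\lambda\sin\zeta+\tfrac12\En_0-\ln[\sin\zeta\,(1+\cos\zeta)] .
\end{split}
\eeq
Here $\En_0=4\ln2-2\approx0.7726$. One has $h'=[\lambda-g(\zeta)]\cos\zeta$, with
\beq\label{g}
g(\zeta)=\cot\zeta-\tan\zeta\,\tan^2\frac\zeta2
=\frac{2\cos\zeta-1}{\sin\zeta\cos\zeta}
\eeq
decreasing on $(0,\pi/2)$. The optimal core radius $\zeta_0$ and the energy of the pair are thus given by
\beq\label{EV}
g(\zeta_0)=\lambda,\qquad \En_V=2h(\zeta_0).
\eeq
We abbreviate $s_0=\sin\zeta_0$ and $c_0=\cos\zeta_0$. Since $g<2$ at $\cos\zeta=2/\sqrt5$, for $\lambda\ge2$ we have
\beq\label{small}
c_0>\frac2{\sqrt5},\qquad 0.88<\lambda s_0=2-\frac1{c_0}<1 .
\eeq
On a large sphere the physical core radius $\mathcal Rs_0$ tends to $\rho/8\sigma$.

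Ordinary vortices with empty cores can be added to the model. Represent each by an excluded cap of physical radius $\xi$, disjoint from the walls and the other cores, with energy $E_c$. Filling the cap with the opposite chirality lowers the energy whenever
\beq\label{core}
E_c>\frac{\pi\rho}4\Big[\lambda\sin\frac\xi{\mathcal R}+I\Big(\frac\xi{\mathcal R}\Big)\Big]\simeq2\pi\sigma\xi .
\eeq
For $E_c\sim\rho$ this holds when $\xi\ll\rho/\sigma$, which hydrodynamics requires in any case at the radii $\mathcal R\sim\rho/\sigma$ where the transition takes place. Under condition \eqref{core}, our main result therefore also excludes any number of such vortices and antivortices.

\subsection{Circular domain wall}

A single wall at polar angle $\zeta$, with the regular flows on both sides, has energy \cite{MHR}
\beq
\lambda\sin\zeta+\En_0-4\ln\sin\zeta .
\eeq
The best position is $\sin\zeta=\min(1,4/\lambda)$, where the energy is
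\beq\label{EW}
\En_W=\En_0+\begin{cases}\lambda,&\lambda\le4,\\ 4+4\ln(\lambda/4),&\lambda\ge4.\end{cases}
\eeq

\subsection{Ground state}

By Eq.~\eqref{small}, the derivative $d(\En_V-\En_W)/d\lambda=2s_0-\min(1,4/\lambda)$ is negative for $\lambda\ge2$. For $\lambda\le4$,
\beq\label{diff}
\En_V-\En_W=-\lambda(1-2s_0)-2\ln[s_0(1+c_0)] .
\eeq
With $\lambda=g(\zeta_0)$, this changes sign between $s_0=0.358$ and $s_0=0.359$. Hence the two energies cross exactly once in the range $\lambda\ge2$, at
\beq
\lambda_*\approx2.59,\qquad \mathcal R_*\approx0.324\,\rho/\sigma .
\eeq
Our main result is the following.

\medskip
\emph{For $\lambda\ge2$, every configuration satisfies}
\beq\label{main}
\En\ge\min(\En_W,\En_V).
\eeq
\emph{For $2\le\lambda<\lambda_*$ the only minimizer is the equatorial wall. For $\lambda>\lambda_*$ the only minimizer is the antipodal vortex pair with filled cores of radius $\zeta_0$. At $\lambda_*$ these two are the only minimizers.}
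\medskip

Uniqueness is meant up to rotations, time reversal and a constant phase in each domain. At $\lambda_*$ the total wall length drops abruptly to about $0.72$ of the equator, so the transition is of first order. It preempts the displacement of the wall at $\lambda=4$.

\section{Lower bound on the energy}\label{LB}

In this section and in the appendices, \emph{areas and lengths are divided by $2\pi$}, so the sphere has area $2$. We fix a configuration, cover its walls by sets, and expand these sets while counting the energy they sweep up. The configuration itself never changes.

\subsection{Islands and their growth}

A family of \emph{islands} is a finite collection of disjoint compact connected sets of positive area that together contain all walls. Each island has an area $A$, an index $n$, and a number $l$ that bounds its perimeter from above. Appendix~\ref{AppA} defines the index and perimeter for nonsmooth sets. An island is \emph{positive} if $n\ge1$. By the Poincar\'e--Hopf theorem,
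\beq\label{PH}
\sum_jn_j=2 .
\eeq
The isoperimetric inequality on the sphere reads
\beq\label{iso}
l^2\ge A(2-A).
\eeq
Equivalently, $1-A+il=De^{i\psi}$ with $D\ge1$. We call $\psi\in(0,\pi)$ the \emph{angle} of the island. For a round cap whose $l$ is its true perimeter, $D=1$ and $\psi$ is the radius.

We use two operations. An island \emph{grows} when it is replaced by the set of points within an increasing distance of it. Appendix~\ref{AppA} shows that the bound $l$ can be updated, and the growth parametrized by a time $\tau$, so that
\beq\label{grow}
\dot A=l,\qquad \dot l=1-A,\qquad \dot\En(U)\ge\frac{(n-A)^2}{l}.
\eeq
Here $\En(U)$ is the energy contained in the island $U$, including its walls. During growth $D$ is constant and $\dot\psi=1$.

Islands \emph{merge} as soon as they touch. Their values of $A$, $l$, $n$ and $\En$ then add. Merging makes the inequality \eqref{iso} strict, and it remains strict afterwards. Only finitely many mergers can occur.

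\subsection{Energy between the islands}\label{between}

For $\chi=0,1$ define
\beq\label{P}
P_\chi(a,L)=\int_0^a\frac{x^2\,dx}{L^2+(a-\chi)^2-(x-\chi)^2}
\eeq
on the set $0\le a\le2$, $L>0$, $L^2\ge a(2-a)$. Comparing denominators gives, for $a>0$,
\beq\label{order}
0<P_0(a,L)<P_1(a,L)\le\int_0^a\frac{x\,dx}{2-x}.
\eeq
The last relation is an equality for a cap, so $P_1(1-\cos\zeta,\sin\zeta)=I(\zeta)$. Direct integration gives
\beq\label{P0}
P_0(a,L)=\sqrt{a^2+L^2}\,\arsinh(a/L)-a .
\eeq
Three further properties are proved in Appendix~\ref{AppB}.
\begin{itemize}
\item[(a)] If $\dot a=-\ell$ and $\dot L\le c-\chi$, with $0<\ell\le L$ and $c\ge a$, then $-\dot P_\chi\le c^2/\ell$.
\item[(b)] For $a\le1$ one has $0\le\partial_aP_1\le a$ and $|\partial_LP_1|\le1$.
\item[(c)] $P_1$ is subadditive: $P_1(A_1+A_2,l_1+l_2)\le P_1(A_1,l_1)+P_1(A_2,l_2)$.
\end{itemize}

For a family of islands, let $a=2-\sum_jA_j$ be the uncovered area and let $L=\sum_jl_j$. We claim that the energy of the uncovered region obeys
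\beq\label{out0}
\En_{\rm out}\ge P_0(a,L).
\eeq
\emph{If only one island is positive, or if all indices are even}, it obeys the stronger bound
\beq\label{out1}
\En_{\rm out}\ge P_1(a,L).
\eeq

To prove this, let all positive islands grow at once while the others stay fixed. By Eq.~\eqref{PH} there is always a positive island. Since $D\ge1$ and $\dot\psi=1$, within a finite time it either merges or covers the sphere. The process therefore ends with $a=0$, where $P_\chi=0$. Define the sums over positive islands
\beq
c=\sum_{n_j\ge1}(n_j-A_j),\qquad \ell=\sum_{n_j\ge1}l_j .
\eeq
Then $\ell\le L$, and $c\ge a$ by Eq.~\eqref{PH}. From Eq.~\eqref{grow},
\beq
\dot a=-\ell,\qquad \dot L=c-\sum_{n_j\ge1}(n_j-1)\le c .
\eeq
By the Cauchy--Schwarz inequality, energy is swept up at a rate of at least $c^2/\ell$. Mergers change neither $a$ nor $L$. Integrating property (a) with $\chi=0$ gives Eq.~\eqref{out0}.

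Each of the two extra hypotheses survives mergers and guarantees an island with $n\ge2$. In those cases $\dot L\le c-1$ at all times, and property (a) with $\chi=1$ gives Eq.~\eqref{out1}.

Inequality \eqref{hairy} follows from Eqs.~\eqref{P0} and \eqref{out0} by taking as islands the components of the complement of a smooth domain $\Omega$. The band saturates it, because the integral in Eq.~\eqref{h} equals $P_0(\cos\zeta,\sin\zeta)$.

\subsection{Energy inside the islands}\label{inside}

From now on $\lambda\ge2$. We call an island \emph{good} if
\beq\label{good}
A\le l\qquad\text{and}\qquad \En(U)\ge\lambda l+P_1(A,l).
\eeq
By property (c), a merger of good islands is good.

A good positive island also stays good under growth as long as $\psi\le\zeta_0$. Indeed, $l\ge\sin\psi$ implies
\beq
\frac Al=\frac1l-\cot\psi\le\tan\frac\psi2<1 .
\eeq
The denominator of the integrand of $P_1(A,l)$ is $D^2-(x-1)^2$, which does not change during growth. Hence $\dot P_1=A^2/l$, and
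\beq\label{excess}
\begin{split}
\frac d{d\tau}\big[\En(U)&-\lambda l-P_1\big]
\ge\frac{(1-A)^2-A^2}{l}-\lambda(1-A)\\
&=(1-A)\Big[\cot\psi-\frac{A^2}{l^2}\tan\psi-\lambda\Big]\\
&\ge(1-A)\,[g(\psi)-\lambda].
\end{split}
\eeq
This is strictly positive for $\psi<\zeta_0$. The threshold is exactly the optimal core radius, which is why the final bound is sharp.

We can now \emph{prepare} a family of good islands. Choose a positive island with $\psi<\zeta_0$, grow it until it merges or reaches $\psi=\zeta_0$, and repeat. After finitely many steps all islands are still good and every positive one has $\psi\ge\zeta_0$. Every positive island then satisfies
\beq\label{prep}
l\ge s_0 .
\eeq
For $\psi\le\pi/2$ this follows from $l\ge\sin\psi$. For $\psi>\pi/2$ it follows from $l\ge A>1$.

Next we show that \emph{every closed disc $U$ of area $A\le1$ bounded by a wall is good}, with $l$ the length of that wall. Moreover, the energy inequality in Eq.~\eqref{good} is strict if $U$ contains further walls. The bound $A\le l$ follows from Eq.~\eqref{iso}. The bounding wall contributes $\lambda l$, so it remains to find an energy $P_1(A,l)$ in the interior.

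We use induction on the depth of nesting of the walls. Take as islands the closed exterior of $U$ and the maximal discs in $U$ bounded by inner walls, if there are any. The inner discs are good by induction. Prepare them, and let the exterior island absorb any that touch it. Let $A'$ and $l'$ be the sums of $A$ and $l$ over the surviving and the absorbed inner islands. Then $A'\le l'$. These islands contain an energy of at least $\lambda l'$, and strictly more if there are any. There are two cases.

If a positive inner island survives, Eqs.~\eqref{small}, \eqref{order} and \eqref{prep} give
\beq
\lambda l'>0.88>2\ln2-1\ge P_1(A,l).
\eeq
Otherwise the exterior is the only positive island. By Eq.~\eqref{out1} and property (b), the interior energy is then at least
\beq
\begin{split}
\lambda l'+P_1(A-A',l+l')&\ge P_1(A,l)+\lambda l'-l'-A'\\
&\ge P_1(A,l).
\end{split}
\eeq
This completes the induction.

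\subsection{Completion of the proof}\label{finish}

Assign to each wall a disc of area at most $1$ that it bounds. Any two such discs are nested or disjoint, so the maximal ones form a family of good islands. Prepare this family.

\emph{One positive island.} Equations \eqref{out1} and \eqref{good} and property (c) give
\beq\label{one}
\En\ge\lambda L+P_1(2-a,L)+P_1(a,L).
\eeq
Put $D^2=L^2+(1-a)^2$, so that $D\ge\max(1,L)$. The two integrals are evaluated in Appendix~\ref{AppB}, with the consequence
\beq\label{one2}
\En\ge\En_0+\lambda L-4\ln L+2\ln D .
\eeq
For $L\ge1$ the right side is at least $\En_0+\lambda L-2\ln L$, which increases strictly with $L$ because $\lambda\ge2$. For $L\le1$ it is at least $\En_0+\lambda L-4\ln L$. Hence $\En\ge\En_W$. Equality requires $D=1$ and $L=\min(1,4/\lambda)$.

\emph{Two or more positive islands.} Let $(A_1,l_1)$ belong to one positive island, and let $(A_2,l_2)$ be the sums over all other islands. Both pairs satisfy Eq.~\eqref{iso}, $A_i\le l_i$ and $l_i\ge s_0$. Equations \eqref{out0} and \eqref{good} and property (c) give $\En\ge Z$, where
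\beq\label{Z}
Z=\lambda L+P_1(A_1,l_1)+P_1(A_2,l_2)+P_0(a,L).
\eeq
This is a function of four numbers. Appendix~\ref{AppC} shows that $Z\le\min(\En_W,\En_V)$ is possible only if both pairs equal $(1-c_0,s_0)$, in which case $Z=\En_V$. This proves Eq.~\eqref{main}.

\emph{Cases of equality.} In both cases, equality in Eq.~\eqref{main} forces equality in Eq.~\eqref{iso} for the sums involved. There are therefore exactly one or two islands, respectively, and no merger has occurred. The original discs are round, by the equality case of the isoperimetric inequality. They have not grown and contain no inner walls, since either would make the energy inequality in Eq.~\eqref{good} strict.

In the first case $\Gamma$ is thus the optimal circle. In the second it bounds two caps of radius $\zeta_0$, each of index $1$. If these caps were not antipodal, they would merge at some $a>0$ in the process of Sec.~\ref{between}. From that moment Eq.~\eqref{out1} would apply, and $P_1>P_0$ would make the bound strict.

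Finally, two flows with the same walls and indices differ in each domain by the gradient of a single-valued function. The azimuthal flows of Sec.~\ref{GS} are divergence free and tangent to the walls, hence orthogonal to all such gradients. They are the unique minimizers, and the proof is complete.

\section{Phase locking and buckling of the wall}\label{more}

\subsection{Josephson coupling}

Let $\beta_\pm$ be the angles from the tangent of a wall to $\mathbf m$ on its $p\pm ip$ sides. The tangential component of the condensate \eqref{gap} has phase $\mp\beta_\pm$. The gauge-invariant phase difference across the wall is therefore $\alpha=\beta_++\beta_-$, and in general the tension depends on it \cite{Sigrist}.

Let $\sigma$ now denote the minimum of the tension over $\alpha$. Then Eq.~\eqref{en} is a lower bound for the energy. For a single circular wall $\alpha$ is constant and can be given its optimal value. Consequently, \emph{the equatorial wall is the ground state for $2\le\lambda<\lambda_*$ whatever the Josephson coupling}. Around a filled vortex core, $\alpha$ winds once, so the coupling raises the energy of the pair.

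We can also solve the limit of rigid locking, in which $\alpha$ is fixed on all walls, provided that empty-core vortices are excluded. Consider a disc bounded by a wall, and let $n_{\rm in}$ and $n_{\rm out}$ be the indices just inside and just outside it. The tangent has index $1$, so the winding number of $\alpha$ is $n_{\rm in}+n_{\rm out}-2$. Locking sets it to zero. Now $n_{\rm in}$ is the sum of $n_{\rm out}$ over the maximal inner discs, and it vanishes for an innermost wall. By induction, all indices are even.

Equation \eqref{out1} then applies to the maximal discs without any preparation, and Eqs.~\eqref{one} and \eqref{one2} follow as before. Thus \emph{for every $\lambda\ge2$, the only minimizer among locked configurations is one circular wall with $\sin\zeta=\min(1,4/\lambda)$}. This wall leaves the equator continuously at $\mathcal R=\rho/2\sigma$. Such a displacement was anticipated in Ref.~\cite{MHR} and seen numerically in Ref.~\cite{Fan}.

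\subsection{Buckling}

We return to the energy \eqref{en} and move the equatorial wall to the latitude $y=-\epsilon f(\phi)$, with $f=\cos k\phi$ and $k\ge1$. Its length changes by the factor $1+(k^2-1)\epsilon^2/4+O(\epsilon^4)$.

In each domain the optimal $w$ is the rotated gradient of the solution of $-\nabla^2u=1$ that vanishes on the wall. In the northern domain,
\beq
u=\ln(1+\sin y)+\epsilon\tan^k(\zeta/2)\,f+O(\epsilon^2),
\eeq
so that $|\nabla u|=1+\epsilon(1-k)f+O(\epsilon^2)$ on the wall. Hadamard's formula \cite{HP} states that the derivative of $\int|\nabla u|^2$ is the boundary integral of $|\nabla u|^2$ times the outward normal velocity. Here it equals $2\pi(1-k)\epsilon+O(\epsilon^2)$. The southern domain contributes the same amount, and therefore
\beq
\delta\En=\tfrac14(k-1)\big[\lambda(k+1)-4\big]\epsilon^2+O(\epsilon^3).
\eeq
The mode $k=1$ is a rotation. The mode $k=2$, shaped like the seam of a tennis ball, lowers the energy for $\lambda<4/3$, that is, for $\mathcal R<\rho/6\sigma$.

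At $\lambda=5/4$ one has $s_0=3/5$, and Eq.~\eqref{diff} equals $1/4-2\ln1.08>0$. This difference is concave in $\lambda$ and vanishes at $\lambda_*$, so it is positive in between. Hence for $5/4\le\lambda<4/3$ a buckled wall lies below the vortex pair and below every single circular wall. Some lower limit on $\lambda$ in the main result is therefore necessary.

\section{Conclusions and outlook}

We proved that the equatorial wall and the vortex pair with filled cores are the only ground states of the energy \eqref{en} for $\mathcal R\ge\rho/4\sigma$, and we located the first-order transition between them. Within this model, the result confirms the transition suggested in Ref.~\cite{MHR} and rules out additional or deformed defects.

We have not determined the ground state for $\lambda<2$. The equatorial wall may remain optimal down to its buckling point $\lambda=4/3$, but Eq.~\eqref{one2} is not strong enough to show this. Our results concern the sharp-wall energy. It describes a real superfluid quantitatively only if the wall thickness and the healing length are small compared with $\rho/8\sigma$, and we have not derived this condition from a microscopic model.

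It would be interesting to follow the transition as the Josephson coupling increases between the two limits solved here, and to compute the fermion spectrum of a filled core. The growth argument may also extend to surfaces of variable curvature.

\appendix

\section{Geometry of growing islands}\label{AppA}

Let $U$ be compact and connected, and let $d$ be the distance from $U$. Write $U_t=\{d\le t\}$ and let $V(t)$ be its area. We define the perimeter of $U$ as the right derivative $V'(0)$. It is the usual length for a smooth boundary, and it is subadditive under unions. The perimeter of $U_t$ is the right derivative $V'(t)$. Level sets of $d$ with $t>0$ have zero area, so areas add when islands first touch.

As long as $U_t$ is not the whole sphere,
\beq\label{fiala}
V''\le1-V
\eeq
in the sense of distributions. This is the classical inequality for parallel sets \cite{Fiala,Nagy,Hartman}, and we recall its proof.

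Choose a finite $\epsilon$-dense subset $X\subset U$. For $t>\epsilon$, the set $X_t$ is a connected union of caps. Its boundary length is continuous in $t$, and the pattern of boundary arcs changes at only finitely many values of $t$. The arcs have geodesic curvature $\kappa=\cot t$ and meet at reentrant corners with turning angles $-\gamma_i$. Away from the exceptional values,
\beq
2\pi V_X''=\oint\kappa-\sum_i2\tan\frac{\gamma_i}2\le\oint\kappa-\sum_i\gamma_i .
\eeq
By the Gauss--Bonnet theorem the right side is $2\pi(\chi_E-V_X)$. The Euler characteristic $\chi_E$ of a connected proper subsurface of the sphere is at most $1$. Since $X_t\subset U_t\subset X_{t+\epsilon}$, the limit $\epsilon\to0$ gives Eq.~\eqref{fiala}.

Because $V'\ge0$, Eq.~\eqref{fiala} shows that $V'^2+(1-V)^2$ does not increase. If we put $A=V(t)$ and update $l$ by keeping $l^2+(1-A)^2$ fixed, then $l$ remains an upper bound for the perimeter. Defining $d\tau=dA/l$ gives the first two equations in \eqref{grow}.

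The index of an island is defined by Eq.~\eqref{circ} applied to a smooth neighborhood that avoids the other islands. By Stokes' theorem it does not depend on the neighborhood. Apply the same theorem with a Lipschitz cutoff depending only on $d$, and use the coarea formula. For almost every $t$, the level set $d=t$ then has length $V'(t)$, and the circulation along it divided by $2\pi$ is $V(t)-n$. The Cauchy--Schwarz inequality bounds the swept energy from below by
\beq
\int\frac{(n-V)^2}{V'}\,dt\ \ge\int\frac{(n-A)^2}{l^2}\,dA .
\eeq
This is the last relation in \eqref{grow}.

\section{Properties of the functions $P_\chi$}\label{AppB}

Let $W(x)$ be the denominator in Eq.~\eqref{P}, so that $W(a)=L^2$. With $J=2\int_0^ax^2W^{-2}dx$,
\beq\label{der}
\partial_LP_\chi=-LJ,\qquad \partial_aP_\chi=\frac{a^2}{L^2}-(a-\chi)J .
\eeq
For $\chi=0$ one has $(x/W)'=(W+2x^2)/W^2$. For $\chi=1$ one has $W=W(0)+x(2-x)$ with $W(0)\ge0$, and so $(x^2/W)'=[2xW(0)+2x^2]/W^2$. Integrating these identities gives
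\beq\label{J}
J\le a^{1+\chi}/L^2\le2a/L^2 .
\eeq
In particular, $\partial_aP_\chi\ge0$.

\emph{Property (a).} Equations \eqref{der} and \eqref{J} give
\beq
\begin{split}
-\dot P_\chi&\le L\,\partial_aP_\chi+LJ(c-\chi)=\frac{a^2}L+LJ(c-a)\\
&\le\frac{a^2+2a(c-a)}L\le\frac{c^2}L\le\frac{c^2}\ell .
\end{split}
\eeq

\emph{Property (b).} For $a\le1$ we have $L^2\ge a(2-a)\ge a^2$. Therefore $\partial_aP_1\le a^2(2-a)/L^2\le a$ and $LJ\le a^2/L\le1$.

\emph{Property (c).} Evolve each pair by $\dot A_i=-l_i$ and $\dot l_i=A_i-1$, and freeze it when $A_i$ reaches zero. Let $a=A_1+A_2$ and $L=l_1+l_2$, and let $\ell$ be the sum of $l_i$ over the unfrozen pairs. The sum $\sum_iP_1(A_i,l_i)$ decreases at the rate $\sum A_i^2/l_i\ge a^2/\ell$. Since $\dot a=-\ell$ and $\dot L\le a-1$, property (a) with $c=a$ shows that $P_1(a,L)$ decreases at a rate of at most $a^2/\ell$. Both quantities end at zero, which proves (c).

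\emph{Derivation of Eq.~\eqref{one2}.} Both integrands in Eq.~\eqref{one} have the denominator $D^2-(x-1)^2$. Partial fractions give
\beq
P_1(a,L)+P_1(2-a,L)=G(D)-2-4\ln L ,
\eeq
\beq
G=\frac{(D+1)^2\ln(D+1)-(D-1)^2\ln(D-1)}{D}.
\eeq
Here $G(1)=4\ln2$ and
\beq
G'(D)=\frac2D+\Big(1-\frac1{D^2}\Big)\ln\frac{D+1}{D-1}\ge\frac2D .
\eeq
Thus $G(D)\ge4\ln2+2\ln D$, as required.

\section{Two positive islands}\label{AppC}

Let $\lambda\ge2$, $a=2-A_1-A_2$ and $L=l_1+l_2$. Assume that $l_i\ge s_0$, $A_i\le l_i$ and $l_i^2\ge A_i(2-A_i)$. Assume also that the function \eqref{Z} satisfies $Z\le M$, where $M=\min(\En_W,\En_V)$. We show that $(A_i,l_i)=(1-c_0,s_0)$ for $i=1,2$.

\emph{The perimeters are bounded.} From $\lambda L\le M\le\lambda+\En_0$ we get $L^2<2$. Hence $P_\chi(b,L)\ge b^3/(6+3b^2)$, and the latter function is convex on $[0,2]$. With property (c),
\beq
Z\ge\lambda L+P_1(2-a,L)+P_0(a,L)\ge\lambda L+\tfrac29 .
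\eeq
It follows that $L\le1+(\En_0-2/9)/2<1.28$.

Moreover, $M\le0.9\lambda+1.08$. For $\lambda\le3$ this follows from $M\le\lambda+\En_0$. For $\lambda\ge3$, evaluating $2h$ at $\sin\zeta=0.28$, $\cos\zeta=0.96$ gives $M\le0.56\lambda+1.98$, which suffices. Using Eq.~\eqref{small},
\beq
\lambda l_i\le\lambda L-\lambda s_0<M-\tfrac29-0.88<0.9\lambda .
\eeq
We may thus write $l_i=\sin\zeta_i<0.9$, with $\zeta_0\le\zeta_i<\pi/2$. Since $A_i\le l_i<1$, the isoperimetric inequality gives
\beq
A_i\le1-\cos\zeta_i<0.57 .
\eeq
By concavity, the minimum of $\sum_i\sqrt{1-l_i^2}$ over $0\le l_i\le0.9$, $L\le1.28$ is attained at $(l_1,l_2)=(0.9,0.38)$. Therefore
\beq\label{aL}
a\ge\cos\zeta_1+\cos\zeta_2>1.36>L .
\eeq

\emph{Round islands are best.} Increase each $A_i$ to $1-\cos\zeta_i$ at fixed $l_i$. Along the way $a>L$, so
\beq
\partial_aP_0=\frac{a\,\arsinh(a/L)}{\sqrt{a^2+L^2}}\ge\frac{\arsinh1}{\sqrt2}>0.62 .
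\eeq
Property (b) gives $\partial_{A_i}P_1<0.57$. Thus $Z$ decreases strictly, unless both areas already had these values.

\emph{The radii equal $\zeta_0$.} With these areas, put $\bar\zeta=(\zeta_1+\zeta_2)/2$ and $\delta=(\zeta_1-\zeta_2)/2$. Then
\beq
(a,L)=2\cos\delta\,(\cos\bar\zeta,\sin\bar\zeta).
\eeq
Here $|\delta|\le\bar\zeta-\zeta_0$, and $\bar\zeta<\pi/4$ by Eq.~\eqref{aL}. The function $I$ is convex and positive, and $P_0$ is homogeneous of degree one. Hence
\beq\label{Zh}
Z\ge2h(\bar\zeta)\cos\delta\ge2h(\bar\zeta)\cos(\bar\zeta-\zeta_0).
\eeq

It remains to compare the right side with $2h_0$, where $h_0=h(\zeta_0)$. Let $\zeta_0<\zeta\le\pi/4$ and $x=\zeta-\zeta_0$. By Eq.~\eqref{g}, the function $g(\zeta)-\cot\zeta$ decreases, so
\beq\label{hp}
h'(\zeta)\ge(\cot\zeta_0-\cot\zeta)\cos\zeta
=\frac{\cot\zeta\,\sin x}{s_0}\ge\frac{\sin x}{s_0}.
\eeq
Equations \eqref{h} and \eqref{small} give $h_0<\ln\{4/[s_0(1+c_0)]\}$. Since $c_0>0.89$, we have $4e^{-c_0}<1+c_0$, and so $h_0-c_0<\ln(1/s_0)$. Using $s_0\ln(1/s_0)\le1/e<1/2$,
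\beq
s_0h_0<\tfrac12+s_0c_0=\cos^2\Big(\frac\pi4-\zeta_0\Big)\le\cos^2x .
\eeq
With Eq.~\eqref{hp}, this gives $h'>h_0\sin x/\cos^2x$. Integration from $\zeta_0$ yields $h(\zeta)\cos x>h_0$.

By Eq.~\eqref{Zh}, we have $Z>2h_0=\En_V\ge M$ unless $\bar\zeta=\zeta_0$. Hence $\zeta_1=\zeta_2=\zeta_0$, where $Z=\En_V$. The original value of $Z$ was at most $M\le\En_V$, so the areas cannot have been increased in the second step. This proves the claim.

\end{document}
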